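\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Hopf Link Counts and Octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morishita and Nikkuni asked for the largest number $h(n)$ of Hopf links formed by pairs of triangles in a straight-line spatial embedding of $K_n$. We solve the first open case by showing that $h(8)=64$. For every $n\ge6$ we prove
\[
\Big(1+\frac{15}{2\pi^2}\Big)\binom n6\le h(n)\le 2\binom n6+\frac12\binom n5 .
\]
The limit of $h(n)/\binom n6$ is shown to lie in the interval $(1.759,2)$; we do not find its exact value. The problem is equivalent to counting the six-point subsets that span combinatorial octahedra. The upper bound comes from an exact second moment identity for the regions cut out by the face planes of a tetrahedron. As a consequence, a hexagon with independent vertices from any absolutely continuous distribution in space is knotted with probability less than $1/120$.
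\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n\geq 6$ points in $\R^3$, no four of them coplanar, and join every two by a segment. Two disjoint triangles in this copy of $K_n$ form either a trivial link or a Hopf link. Write $h(P)$ for the number of Hopf links and $h(n)$ for its maximum over all $P$. How large is $h(n)$? General position costs nothing here, since every straight-line embedding can be perturbed without changing its isotopy type.

Conway and Gordon~\cite{CG} and Sachs~\cite{Sa} proved that every spatial $K_6$ contains a nontrivial link. A straight-line $K_6$ contains exactly one or exactly three~\cite{Hu,HJ,N}. It follows that
\[
\binom n6\le h(P)\le 3\binom n6,
\]
and points on the moment curve attain the lower bound~\cite{MN1}. Morishita and Nikkuni posed the problem of determining $h(n)$ for $n\ge7$; see \cite[Problem 3.4]{MN1} and \cite[Problem 4.4]{MN2}. They showed that $h(P)$ determines both the sum of the Casson invariants of the Hamiltonian knots and the sum of the squared linking numbers of the Hamiltonian links. A computer search by Jeon et al.~\cite{J} indicates that $h(7)=17$, which by averaging gives $h(n)\le\frac{17}7\binom n6$ for $n\geq 7$. We know of no better earlier bound, and of no exact value beyond $n=7$.

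\begin{thm}\label{thm:links}
We have $h(7)=17$ and $h(8)=64$. For every $n\ge6$,
\[
\Big(1+\frac{15}{2\pi^2}\Big)\binom n6\le h(n)\le\Big(2+\frac3{n-5}\Big)\binom n6 .
\]
The ratio $h(n)/\binom n6$ is non-increasing, and its limit $\lambda$ satisfies
\[
1.7599\approx1+\frac{15}{2\pi^2}\le\lambda<2 .
\]
\end{thm}

This is a partial solution of the problem. It is exact for $n\le8$, and it fixes the asymptotic constant to within a factor of $1.14$. None of the proofs uses a computer.

To prove the theorem we pass from links to polyhedra. Call six points \emph{octahedral} if their convex hull is combinatorially a regular octahedron. Let $\omega(P)$ be the number of octahedral subsets of $P$, and let $\omega(n)$ be its maximum. Section~\ref{sec:links} shows that $h(P)=\binom n6+2\omega(P)$, so Theorem~\ref{thm:links} is equivalent to the following.

\begin{thm}\label{thm:oct}
We have $\omega(7)=5$ and $\omega(8)=18$. For every $n\ge6$,
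\[
\frac{15}{4\pi^2}\binom n6\le\omega(n)\le\frac12\binom n6+\frac14\binom n5 .
\]
The ratio $\omega(n)/\binom n6$ is non-increasing, and its limit is less than $\frac12$.
\end{thm}

The lower bound is a direct consequence of a theorem of Geisz, Peterson and Shonkwiler~\cite{GPS}. For the upper bound, we attach to each tetrahedron spanned by $P$ a vector of weighted point counts in the regions around it. Section~\ref{sec:moment} evaluates the second moment of this vector exactly. Arguments of this kind belong to the framework of Razborov's flag algebras~\cite{R}. They have been applied to convex polygons in planar point sets by Goaoc et al.~\cite{G} and, by hand, by Mackey and Subercaseaux~\cite{MS}. The cases $n=7,8$ are treated in Section~\ref{sec:small}.

There are two consequences for knots. Here $a_2$ denotes the second coefficient of the Conway polynomial.

\begin{cor}\label{cor}
\leavevmode
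\begin{enumerate}
\item In a straight-line $K_n$, the average of $a_2$ over the Hamiltonian knots is at most $(2n^2-13n+30)/720$. For $n=8$, the largest possible sum of $a_2$ over these knots is $129$.
\item For a probability measure $\mu$ on $\R^3$ that vanishes on planes, let $p(\mu)$ be the probability that six independent $\mu$-random points, joined in cyclic order, form a nontrivial knot. Then
\[
\sup_\mu p(\mu)=\frac{\lambda-1}{120}<\frac1{120}.
\]
\end{enumerate}
\end{cor}

The corresponding bounds in~\cite{MN1} for part (1) are $3(n-2)(n-5)/720$ and $189$. The uniform measure on the sphere has $p=1/(16\pi^2)$~\cite{GPS}, so by part (2) no distribution beats it by a factor of $1.32$.

\section{Links and polyhedra}\label{sec:links}

Five points in general position satisfy an affine dependence that is unique up to scale and has no zero coefficient. The signs of the coefficients split the points into the two classes of their Radon partition. We call the smaller class the \emph{minority}. If the minority is a single point, that point lies inside the tetrahedron spanned by the others. If it is a pair, the five points are in convex position, and the segment joining the pair pierces the triangle spanned by the other three.

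For a six-point set $S$ and $f\in S$, let $M_f$ be the minority of $S\setminus\{f\}$. The next lemma is the classical description of six points by Gale diagrams~\cite{Gr}. We include the proof because we need the table.

\begin{lem}\label{lem:types}
Six points in general position can be labeled $1,\dots,6$ so that their minorities are given by one of the following rows.
\[
\begin{array}{c|c|cccccc}
\text{type}&\varepsilon_1\cdots\varepsilon_6&M_1&M_2&M_3&M_4&M_5&M_6\\ \hline
O&{+}{+}{-}{-}{+}{+}&34&56&56&12&12&34\\
C&{+}{-}{+}{-}{+}{-}&35&35&25&25&24&24\\
A&{+}{-}{-}{+}{+}{+}&23&13&1&1&14&23\\
B&{+}{-}{+}{+}{+}{+}&2&1&1&13&26&2
\end{array}
\]
The points are octahedral exactly when they have type $O$. This is the only type with three pairwise disjoint two-element minorities.
\end{lem}

\begin{proof}
The affine dependences form a two-dimensional space. They can therefore be written as $(\det(z,g_i))_{i}$ with $z\in\R^2$, for fixed vectors $g_1,\dots,g_6\in\R^2$ of sum zero. By general position the $g_i$ are pairwise linearly independent. Label them so that $g_i$ is a positive multiple of $\varepsilon_i(\cos\theta_i,\sin\theta_i)$, where $\varepsilon_i=\pm1$ and $0\le\theta_1<\dots<\theta_6<\pi$. Taking $z=\varepsilon_fg_f$ shows that, in the dependence omitting $f$, the point $i$ has sign $\varepsilon_i\operatorname{sgn}(i-f)$.

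Extend the signs by $\varepsilon_{i+6}=-\varepsilon_i$. Rotations and reflections of $\R^2$ shift and reverse this sequence. It changes sign an odd number of times in six steps. A single change would put all the $g_i$ in an open half-plane, contradicting $\sum g_i=0$. Up to symmetry, the run lengths are thus $(2,2,2)$, $(1,1,1,1,2)$, $(1,2,3)$ or $(1,1,4)$. These give the four rows.

A subset spans a face of the hull exactly when it contains no class of a Radon partition~\cite{Gr}. In types $A$ and $B$ some point is interior. In type $C$ the non-edges $35,25,24$ form a path. In type $O$ the non-edges $12,34,56$ form a perfect matching, and the hull is an octahedron.
\end{proof}

\begin{prop}\label{prop:links}
For every $P$ we have $h(P)=\binom n6+2\omega(P)$.
\end{prop}

\begin{proof}
Split a six-point set into triples $T$ and $T'$. The boundary of the triangle on $T$ either misses the plane of $T'$ or crosses it once in each direction. So the two triangles are linked exactly when one edge of $T$, and only one, pierces the triangle on $T'$. Equivalently, $T=M_f\cup\{f\}$ for exactly one $f$.

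By the table, the linked pairs are $134|256$, $124|356$ and $125|346$ in type $O$. In types $C$, $A$ and $B$ the only linked pair is $135|246$, $145|236$ and $134|256$, respectively. Summing over all six-point subsets gives the claim.
\end{proof}

\section{Bounding $\omega$ by a second moment}\label{sec:moment}

Let $T\subset P$ have four elements, let $e\in P\setminus T$, and let $M$ be the minority of $T\cup\{e\}$. We define a vector $v(T,e)\in\R^T$. If $|M|=1$, put $v(T,e)=0$. If $|M|=2$, put
\[
v(T,e)=w(T,e)-\tfrac12\mathbf 1_T,\qquad\text{where}\quad w(T,e)=\frac{2}{|M\setminus\{e\}|}\,\mathbf 1_{M\setminus\{e\}} .
\]
Thus $w(T,e)$ spreads a total weight of $2$ evenly over $M\setminus\{e\}$. The vector $v(T,e)$ depends only on which region of the arrangement of the four face planes of $T$ contains $e$. Set
\[
V(T)=\sum_{e\in P\setminus T}v(T,e),\qquad \Sigma(P)=\sum_{|T|=4}\|V(T)\|^2 .
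\]

\begin{prop}\label{prop:identity}
Let $N_A$ and $N_B$ be the numbers of subsets of $P$ of types $A$ and $B$. Let $N_5$ be the number of five-point subsets in convex position. Then
\begin{equation}\label{eq:identity}
36\,\omega(P)+12N_A+20N_B+\Sigma(P)=18\binom n6+9N_5 .
\end{equation}
In particular, $\omega(P)\le\frac12\binom n6+\frac14\binom n5$.
\end{prop}

\begin{proof}
Whenever $v(T,e)$ and $v(T,f)$ are both nonzero,
\[
\langle v(T,e),v(T,f)\rangle=\langle w(T,e),w(T,f)\rangle-1 .
\]
Expand $\Sigma(P)$, and consider first the terms with $e=f$. If $|M|=2$, then $\|v(T,e)\|^2$ is $3$ for $e\in M$ and $1$ for $e\notin M$. Each five-point set in convex position therefore contributes $2\cdot3+3\cdot1=9$. The other five-point sets contribute nothing.

Group the terms with $e\ne f$ according to the six-point set $S=T\cup\{e,f\}$. Then $S$ contributes $2s(S)$, where
\[
s(S)=\sum_{\substack{\{e,f\}\subset S\\ |M_e|=|M_f|=2}}(m_{ef}-1),
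\qquad
m_{ef}=\frac{4\,|M_e\cap M_f|}{|M_e\setminus\{f\}|\;|M_f\setminus\{e\}|}.
\]
Lemma~\ref{lem:types} gives the following values. Pairs that are not listed have $m_{ef}=0$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{number of terms}&m_{ef}=1&m_{ef}=2&m_{ef}=4&s(S)\\ \hline
O&15&&16,23,45&&-9\\
C&15&14,36&12,13,24,34,35,46,56&23,45&9\\
A&6&25&16,26&12&3\\
B&1&&&&-1
\end{array}
\]
If $N_C$ is the number of subsets of type $C$, we obtain
\[
\Sigma(P)=9N_5-18\,\omega(P)+18N_C+6N_A-2N_B .
\]
Substituting $N_C=\binom n6-\omega(P)-N_A-N_B$ gives \eqref{eq:identity}. The inequality follows because $\Sigma(P)$, $N_A$ and $N_B$ are nonnegative and $N_5\le\binom n5$.
\end{proof}

The three nonnegative terms that we have just discarded cannot all be negligible.

\begin{prop}\label{prop:strict}
We have $\limsup_{n\to\infty}\omega(n)/\binom n6<\frac12$.
\end{prop}

\begin{proof}
Suppose that $\omega(P)=(\frac12+o(1))\binom n6$ along a sequence of sets with $n\to\infty$. By \eqref{eq:identity}, both $\Sigma(P)$ and $N_A+N_B$ are $o(n^6)$. A five-point set that is not in convex position lies in $n-5$ sets of type $A$ or $B$. So there are only $o(n^5)$ such five-point sets.

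Put $\eta=10^{-3}$. Say that a triple \emph{separates} two points if they lie strictly on opposite sides of its plane. Call a pair of points of $P$ \emph{close} if at most $\eta\binom n3$ triples of $P$ separate it. Apply the $\varepsilon$-net theorem~\cite{HW} to the planes spanned by $P$. It gives at most $r$ of these planes, with $r$ independent of $n$, such that every pair that is not close is separated by one of them. All but at most $3r$ points of $P$ lie in the open cells of these planes. There are at most $2^r$ cells, and two points in the same cell are close. Hence there are $\Omega(n^2)$ close pairs.

Fix a close pair $\{a,a'\}$. Project the other $k=n-2$ points along the line $aa'$ to a plane, taking the image of that line as the origin. Let $t(b,c)=\pm1$ be the sign of the determinant of the images of $b$ and $c$. This defines a tournament. Put $u_b=\sum_{c\ne b}t(b,c)$, so that $\sum_bu_b=0$, and let $U$ be the average of $u_b^2$.

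Consider the affine dependence of $a,a',b,c,e$. Projecting it shows that the coefficients of $b,c,e$ have signs $t(c,e),t(e,b),t(b,c)$, up to a common sign. Suppose that $\{b,c,e\}$ does not separate $a$ and $a'$. Applying an affine function that vanishes at $b,c,e$ shows that the coefficients of $a$ and $a'$ have opposite signs. If $\{b,c,e\}$ is cyclic in the tournament, the minority is therefore a single point. Otherwise it consists of one of $a,a'$ together with that one of $b,c,e$ whose sign differs from the other two. In each case, for $T=\{a,a',b,c\}$,
\begin{equation}\label{eq:close}
v(T,e)_b-v(T,e)_c=-\tfrac12\,t(b,c)\big(t(b,e)+t(c,e)\big).
\end{equation}

\emph{Case 1: $U\le k^2/6$.} The number of cyclic triples in the tournament is
\[
\frac{k^3-k}{24}-\frac18\sum_bu_b^2\ge\Big(\frac18-o(1)\Big)\binom n3 .
\]
At most $\eta\binom n3$ of them separate $a$ and $a'$. So $\{a,a'\}$ lies in $\Omega(n^3)$ five-point sets that are not in convex position.

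\emph{Case 2: $U>k^2/6$.} Let $s_{bc}$ be the number of points $e$ for which $\{b,c,e\}$ separates $a$ and $a'$. For such $e$, the two sides of \eqref{eq:close} differ by at most $3$. Summing over $e$ gives
\[
\big|V(T)_b-V(T)_c+\tfrac12\,t(b,c)(u_b+u_c)\big|\le3s_{bc}.
\]
Now average over the pairs $\{b,c\}$. The mean of $\frac14(u_b+u_c)^2$ is $\frac{k-2}{2(k-1)}U\ge(\frac1{12}-o(1))k^2$. Since $s_{bc}\le k$, the mean of $s_{bc}^2$ is at most $(\eta+o(1))k^2$. We have $12^{-1/2}-3\sqrt\eta>\frac16$, so for large $n$ the root mean square of $V(T)_b-V(T)_c$ is at least $k/6$. Hence the sets $T$ containing $\{a,a'\}$ contribute $\Omega(n^4)$ to $\Sigma(P)$.

One of the two cases holds for $\Omega(n^2)$ close pairs. Each set of four or five points contains at most ten pairs. So either $\Omega(n^5)$ five-point sets are not in convex position, or $\Sigma(P)=\Omega(n^6)$. Both contradict the first paragraph.
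\end{proof}

\section{Calculation of $\omega(7)$ and $\omega(8)$}\label{sec:small}

We use the enumeration of small triangulations of the sphere~\cite{BF}. With minimum degree at least four, the only one on seven vertices is the pentagonal bipyramid. On eight vertices there are two, the hexagonal bipyramid and the snub disphenoid.

We also use the fact that deleting a point preserves every face of the hull that does not contain it. In particular, a vertex keeps its degree when a non-neighbor is deleted.

\begin{lem}\label{lem:seven}
A seven-point set has at least two six-point subsets that are not octahedral. If it has exactly two, then its hull is a pentagonal bipyramid, and each of the two omits a pole.
\end{lem}

\begin{proof}
Suppose that a point $x$ is interior. Then it lies inside a tetrahedron $T$ on four other points. Let $p,q$ be the remaining two points. Neither $T\cup\{x,p\}$ nor $T\cup\{x,q\}$ is octahedral. Each one-element minority in Lemma~\ref{lem:types} occurs twice in its row, so $x$ is inside a second tetrahedron $T'\subset T\cup\{p\}$. Then $T'\cup\{x,q\}$ is a third subset that is not octahedral.

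Now let all seven points be vertices. A vertex of degree three keeps that degree when any one of its three non-neighbors is deleted, which again gives three such subsets. In the remaining case the hull is a pentagonal bipyramid. Deleting either pole leaves the other with degree five.
\end{proof}

\begin{prop}\label{prop:upper8}
We have $\omega(8)\le18$.
\end{prop}

\begin{proof}
Let $|P|=8$. Define a graph $H$ on $P$ by joining $x$ and $y$ when $P\setminus\{x,y\}$ is not octahedral. We must show that $H$ has at least ten edges, and for this a degree sum of at least $19$ suffices.

By Lemma~\ref{lem:seven}, every vertex of $H$ has degree at least two. Call $x$ \emph{tight} if its degree is exactly two. In that case $P\setminus\{x\}$ spans a pentagonal bipyramid whose poles are the $H$-neighbors of $x$. We are done if three points are not tight.

Suppose that some point is inside a tetrahedron on four others. Then the remaining three points are not tight. Similarly, if the hull has a vertex of degree three, its non-neighbors are not tight.

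Suppose that the hull is a hexagonal bipyramid. After one pole is deleted, the other is adjacent to all six remaining points, so it lies in no octahedral subset of what is left. The deleted pole thus has $H$-degree at least six, and the degree sum is at least $20$.

The snub disphenoid remains. Label its vertices $a_\pm,b_\pm,c_\pm,d_\pm$ so that the neighbors of each, in cyclic order, are
\[
\begin{aligned}
a_\pm&:\ a_\mp,b_+,c_\pm,b_-, &\qquad c_\pm&:\ a_\pm,b_+,d_+,d_-,b_-,\\
d_\pm&:\ d_\mp,c_+,b_\pm,c_-, & b_\pm&:\ d_\pm,c_+,a_+,a_-,c_- .
\end{aligned}
\]
Deleting a vertex replaces the faces around it by a triangulation of its cycle of neighbors. If the vertex is tight, then every neighbor of degree four must receive a new edge.

If $a_+$ is tight, the new edge is $a_-c_+$. The poles are then $c_+$ and $c_-$, so $a_+c_-$ is an edge of $H$. If $c_-$ is tight, the two new edges must cover $a_-$, $d_+$ and $d_-$. Since they do not cross, they are $a_-d_+$ and $a_-d_-$. The poles are then $a_-$ and $c_+$, so $a_+c_-$ is not an edge of $H$.

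Hence $a_+$ and $c_-$ are not both tight. By symmetry the same is true of the pairs $\{a_-,c_+\}$, $\{d_+,b_-\}$ and $\{d_-,b_+\}$. So at least four points are not tight.
\end{proof}

\begin{prop}\label{prop:lower8}
We have $\omega(8)\ge18$ and $\omega(7)\ge5$.
\end{prop}

\begin{proof}
Take
\[
a_\pm=(\pm1,0,3),\quad b_\pm=(0,\pm2,1),\quad c_\pm=(\pm2,0,-1),\quad d_\pm=(0,\pm1,-3).
\]
This set is invariant under the group generated by $\rho(x,y,z)=(x,-y,z)$ and $\tau(x,y,z)=(y,x,-z)$. In each row below, the segment meets the triangle transversely at the given point, which is interior to both.
\[
\begin{array}{c|c|c|c}
&\text{segment}&\text{triangle}&\text{point}\\ \hline
(1)&c_+c_-&b_+b_-d_+&(0,\,0,\,-1)\\
(2)&b_+d_-&c_+c_-d_+&(0,\,1/5,\,-7/5)\\
(3)&a_+d_+&b_+c_+c_-&(3/7,\,4/7,\,-3/7)\\
(4)&c_+c_-&a_+b_+d_-&(1/7,\,0,\,-1)\\
(5)&a_-c_+&a_+b_+d_-&(5/9,\,0,\,25/27)\\
(6)&a_+d_+&a_-b_+c_+&(13/21,\,8/21,\,5/7)
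\end{array}
\]
These piercings, and their images under the group, survive a small perturbation into general position.

After each of the deletions below, the listed piercings exhibit three disjoint two-element minorities among the remaining six points. Those six points are then octahedral by Lemma~\ref{lem:types}.
\[
\begin{array}{c|c|c}
\text{deleted pair}&\text{piercings}&\text{size of the orbit of the pair}\\ \hline
a_+a_-&(1),\ (2),\ \rho(2)&2\\
a_-d_-&(1),\ \tau(1),\ (3)&4\\
a_-b_-&(2),\ (3),\ (4)&8\\
b_-c_-&(5),\ \tau(5),\ (6)&4
\end{array}
\]
This gives $18$ octahedral subsets. Five of them omit $a_-$, namely those that also omit one of $a_+,b_\pm,d_\pm$.
\end{proof}

\subsection{Proving the theorems}

Lemma~\ref{lem:seven} and Propositions~\ref{prop:upper8} and~\ref{prop:lower8} give $\omega(7)=5$ and $\omega(8)=18$. The identity
\[
\sum_{x\in P}\omega(P\setminus\{x\})=(n-6)\,\omega(P)
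\]
shows that $\omega(n)/\binom n6$ is non-increasing. Propositions~\ref{prop:identity} and~\ref{prop:strict} give the upper bounds.

By \cite[Theorem 1.2]{GPS}, six independent uniform points on the unit sphere are octahedral with probability $15/(4\pi^2)$. For $n$ such points the expected value of $\omega(P)$ is therefore $\frac{15}{4\pi^2}\binom n6$, which gives the lower bound. This proves Theorem~\ref{thm:oct}, and Theorem~\ref{thm:links} follows from Proposition~\ref{prop:links}.

For part (1) of Corollary~\ref{cor}, we use the formula of Morishita and Nikkuni~\cite{MN1}. It states that in a straight-line $K_n$ the sum of $a_2$ over the $(n-1)!/2$ Hamiltonian knots equals
\[
\frac{(n-5)!}{2}\left(h(P)-\binom{n-1}5\right).
\]
Inserting the upper bound of Theorem~\ref{thm:links} gives the first assertion. For $n=8$ the maximum is $3(64-21)=129$.

For part (2), recall that a straight-line $K_6$ has exactly one knotted Hamiltonian cycle if it contains three Hopf links, and has none otherwise~\cite{HJ,N}. There are $60$ Hamiltonian cycles. So $p(\mu)=q(\mu)/60$, where $q(\mu)$ is the probability that six independent $\mu$-random points are octahedral. Sampling $n$ points gives $q(\mu)\le\omega(n)/\binom n6$ for every $n$, and hence $q(\mu)\le(\lambda-1)/2$.

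Conversely, take a set with $\omega(P)=\omega(n)$, and let $\mu$ be uniform on sufficiently small equal balls around its points. Then $q(\mu)\ge720\,\omega(n)/n^6$, which tends to $(\lambda-1)/2$. \qed

\section{Discussion}

The values $h(n)$ for $n\ge9$ remain open. Monotonicity and $h(8)=64$ give $h(n)\le\frac{16}7\binom n6$ for $n\geq 8$; for example, $h(9)\le192$. The bound from Proposition~\ref{prop:identity} is the better of the two for $n\ge16$.

The main remaining question is the value of $\lambda$. We know of no construction that does asymptotically better than random points on the sphere. By Corollary~\ref{cor}, the equality $\lambda=1+\frac{15}{2\pi^2}$ would say that the uniform measure on the sphere maximizes the knotting probability of a random hexagon among all distributions that vanish on planes. By \eqref{eq:identity}, it is equivalent to the inequality
\[
\Sigma(P)+12N_A+20N_B\ge\Big(18-\frac{135}{\pi^2}-o(1)\Big)\binom n6
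\]
for all $n$-point sets $P$. Proposition~\ref{prop:strict} proves this with an unspecified positive constant in place of $18-135/\pi^2$.

\end{document}
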